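\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The stable dynamical spectrum of a fixed K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a K3 surface of Picard number $\rho\geq 7$ and large discriminant, every Salem number of degree at most $\rho-3$ has a power which is the dynamical degree of an automorphism. In particular, a single complex projective K3 surface serves for all Salem numbers of degree at most $16$. In each odd characteristic a single surface serves up to degree $18$, and this is optimal.
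\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a projective K3 surface over an algebraically closed field of characteristic different from $2$. The \emph{dynamical degree} $\lambda(F)$ of $F\in\Aut(X)$ is the spectral radius of $F^*$ on the N\'eron--Severi lattice $\NS(X)$. Over $\CC$ its logarithm is the topological entropy of $F$. It is either $1$ or a \emph{Salem number}: a real algebraic integer $\lambda>1$ whose other conjugates are $\lambda^{-1}$ and possibly some numbers of modulus one. We write $s(x)$ for the minimal polynomial of $\lambda$, and we study the \emph{stable dynamical spectrum}
\[\Sigma(X)=\{\lambda \text{ Salem}\mid \lambda^n=\lambda(F)\text{ for some } n\geq1,\ F\in\Aut(X)\}.\]

Brandhorst \cite[Thms.~1.1, 1.2]{Br} determined the Salem numbers having a power which is a dynamical degree on some complex $2$-torus, K3 surface or Enriques surface. The hardest case of his theorem says that every Salem number $\lambda$ of degree at most $20$ lies in $\Sigma(X)$ for some complex projective K3 surface $X$. This surface is built from $\lambda$: its ample cone is controlled by making a determinant large compared with the discriminant of the Salem polynomial. Later Bayer-Fluckiger \cite{BF21} and Takada \cite{Ta} showed that on non-projective K3 surfaces no power is needed in degrees $4,6,8,12,14,16$ and $20$. Their surfaces depend on $\lambda$ too. For a given K3 surface with enough elliptic fibrations, Esnault, Oguiso and Yu \cite{EOY,Yu} found automorphisms of maximal Salem degree, but without prescribing the Salem number.

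For Enriques surfaces the proof in \cite{Br} needs only one very general surface, because its automorphism group has finite index in an orthogonal group. A complex projective K3 surface of Picard number at least $12$ always contains smooth rational curves, and its automorphism group has infinite index in $O(\NS(X))$. We show that the K3 surface can nevertheless be chosen before the Salem number.

\begin{theorem}\label{thm:one}
\leavevmode
\begin{enumerate}
\item Let $\mathcal S$ be a set of Salem numbers, all but finitely many of which have degree at most $16$. There is a complex projective K3 surface $X$ with $\mathcal S\subseteq\Sigma(X)$ if and only if all members of $\mathcal S$ have degree at most $20$, and $s(1)s(-1)\in\QQ^\times/\QQ^{\times2}$ is the same for all members of degree $20$.
\item Let $X$ be a supersingular K3 surface of Artin invariant $10$ in odd characteristic. Then $\Sigma(X)$ contains every Salem number of degree at most $18$.
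\end{enumerate}
\end{theorem}

When $\mathcal S$ has one element, (1) is \cite[Thm.~1.1]{Br}. The main ingredient of (1) is the following theorem, by which almost any surface will do.

\begin{theorem}\label{thm:main}
There is an absolute constant $D_0$ with the following property. Let $X$ be a projective K3 surface of Picard number $\rho\geq7$ over an algebraically closed field of characteristic different from $2$. If $|\det\NS(X)|>D_0$, then $\Sigma(X)$ contains every Salem number of degree at most $\rho-3$.
\end{theorem}

The hypothesis excludes finitely many N\'eron--Severi lattices. Some must be excluded, since $\Aut(X)$ can be finite. Example~\ref{ex:explicit} gives an explicit surface with $\rho=20$ for which the conclusion holds.

The bound $\rho-3$ is optimal for every Picard number $\rho\neq20$, and no finite collection of K3 surfaces over one field accounts for all Salem numbers of degree $20$ (Proposition~\ref{prop:sharp}). One case is left open. We do not know whether a single \emph{complex} K3 surface accounts for all Salem numbers of degree $18$.

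Here is the idea of the proof. The conjugates of a suitable power $\lambda^n$ interlace a fixed set of roots of unity. This yields a hyperbolic lattice $L$ with an isometry $f$ of spectral radius $\lambda^n$ and an orbit of isotropic vectors $e_i=f^i(e)$ with $e_i.e_{i+1}=1$. Congruence conditions on $\lambda^n$ allow us to embed $L$ into a given lattice $U\oplus E$. The question whether a power of $f$ preserves a chamber then concerns only the pairs $(e_i,e_{i+1})$. Each pair has orthogonal complement isometric to $E$, whatever $\lambda$ is. If $E$ has no short vectors, the only roots in the way are $\pm(e_i-e_{i+1})$, and passing to a Kneser neighbour removes them.

The lattice $L$ is a twist in the sense of McMullen \cite{Mc}. Interlacing was used to compute signatures by Beukers and Heckman \cite{BH}, to construct Salem numbers by McKee and Smyth \cite{MS}, and to construct K3 automorphisms by Iwasaki and Takada \cite{IT}. The embedding step uses an argument of Hsia, Kitaoka and Kneser \cite{HKK}. The use of a large discriminant to find $E$ without roots goes back to Nikulin, see \cite{Ni14}.

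\section{Preliminaries}
We refer to \cite{OM,Ni79} for the theory of quadratic forms.

\subsection{Lattices}\label{ss:lattices}
Lattices over $\ZZ$ or $\ZZ_p$ are non-degenerate and even. We write $x.y$ for the bilinear form and put $q(x)=x^2/2$ and $N_p=N\otimes\ZZ_p$. The dual of $N$ is $N^\vee$, and $N(c)$ is $N$ with its form multiplied by $c$. A \emph{root} is a vector $r\in N$ with $q(r)=-1$. A lattice is \emph{hyperbolic} if it has signature $(1,\rk N-1)$. The lattice $U$ has a basis of two isotropic vectors with product $1$, and $E_8$ is negative definite. A quadratic space is \emph{split} if it has a totally isotropic subspace of half its dimension. Embeddings need not be primitive.

A $\ZZ_p$-lattice is \emph{maximal} if it has no proper even overlattice. Unimodular lattices are maximal. All maximal lattices on a given space are isometric \cite[91:2]{OM}, and a quadratic space over $\QQ_p$ embeds into every space whose dimension is larger by at least three \cite[63:21]{OM}. Therefore:
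\begin{itemize}
\item[(M)] A maximal $\ZZ_p$-lattice of rank $r$ contains a copy of every $\ZZ_p$-lattice of rank at most $r-3$. It contains maximal lattices of all smaller ranks, and it splits off $U_p$ if $r\geq5$.
\end{itemize}
A summand $U_p$ can be cancelled \cite[92:3, 93:14]{OM}, and a lattice $U\oplus E$ is unique in its genus \cite[\S1.13]{Ni79}. An indefinite rational form of rank at least $5$ is isotropic. Hence a hyperbolic lattice of rank at least $5$ which splits off $U_p$ for every $p$ is of the form $U\oplus E$. Here $E$ may be replaced by any lattice in its genus.

\begin{lemma}\label{lem:siegel}
Let $E$ be a negative definite lattice of rank $r$ with $5\leq r\leq20$.
\begin{enumerate}
\item If $|\det E|$ exceeds an absolute constant, then some lattice in the genus of $E$ has no vector $x\neq0$ with $x^2\geq-8$.
\item If $r=20$ and $\det E=p^{18}$ for an odd prime $p$, then some lattice in the genus of $E$ has no roots.
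\end{enumerate}
\end{lemma}
\begin{proof}
By Siegel's formula \cite{Si}, the weighted average over the genus of the number of solutions of $-q(x)=t$ is
\[\frac{(2\pi)^{r/2}\,t^{r/2-1}}{\Gamma(r/2)\,|\det E|^{1/2}}\prod_\ell\delta_\ell(t).\]
Here $\delta_\ell$ is the density of the image under $-q$ of the Haar probability measure on $E_\ell$. If $\ell\nmid t\det E$, counting points modulo $\ell$ gives $\delta_\ell(t)\leq1+\ell^{-\lfloor r/2\rfloor}$. For any $\ell$, the function $\delta_\ell$ has integral one and is constant on $t\ZZ_\ell^{\times2}$. So $\delta_\ell(t)\leq3/|t|_\ell$ for odd $\ell$, and $\delta_2(t)\leq8/|t|_2$.

The sum of the averages for $1\leq t\leq4$ is thus $O(3^\omega|\det E|^{-1/2})$, where $\omega$ is the number of primes dividing $\det E$. This tends to zero, which proves (1). In (2) the average for $t=1$ is at most $265\cdot3\cdot1.01\cdot p^{-9}<1$.
\end{proof}

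\subsection{Embeddings}
The next lemma is a variant of a step in \cite{HKK}.

\begin{lemma}\label{lem:hkk}
Let $E$ be a negative definite lattice of rank $r\geq5$ and let $\ell$ be an odd prime. There is an integer $a\geq1$ with the following property. Let $M$ be a negative definite lattice of rank at most $r-3$, with embeddings $\iota_p\colon M_p\to E_p$ for all $p$. Then there is an embedding $\ell^aM\to E$ whose $2$-adic completion equals $\iota_2$ up to an isometry of $E_2$.
\end{lemma}
\begin{proof}
The lattices on $E\otimes\QQ$ which lie in the genus of $E$ and agree with $E$ away from $\ell$ form finitely many isometry classes. Choose such a lattice $E^{(k)}$ in each class, and choose $a$ with $\ell^aE^{(k)}\subseteq E$ for all $k$.

By the Hasse--Minkowski theorem we may assume $M\subseteq E\otimes\QQ$. For almost all odd $p$ we may replace $\iota_p$ by the inclusion, and we put $\gamma_p=1$. For the other $p$, Witt's theorem gives an isometry $\gamma_p$ of $E\otimes\QQ_p$ such that $\gamma_p\iota_p$ is the inclusion. Since $\dim M^\perp\geq3$, we can compose $\gamma_p$ with an isometry of $M^\perp\otimes\QQ_p$ to make its determinant and spinor norm trivial \cite[91:6]{OM}.

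The lattice with completions $\gamma_pE_p$ contains $M$. The space $E\otimes\QQ_\ell$ is isotropic, so by strong approximation \cite[104:4]{OM} there is an isometry $\psi$ from this lattice onto some $E^{(k)}$. Then $\psi(\ell^aM)\subseteq E$ and $\psi\gamma_2\in O(E_2)$.
\end{proof}

\subsection{Twists}\label{ss:twists}
A Salem number $\mu$ has even degree $d=2g$, and each positive power of $\mu$ is a Salem number generating the same field. The \emph{trace polynomial} of $\mu$ is the minimal polynomial of $\mu+\mu^{-1}$. Its other roots $\theta_1>\dots>\theta_{g-1}$ lie in $(-2,2)$.

Fix $d=2g\geq4$. On $\ZZ[x,x^{-1}]$ consider the involution $\bar x=x^{-1}$. Its fixed ring is $\ZZ[y]$, where $y=x+x^{-1}$. Define a monic polynomial $P$ of degree $g-2$ by
\[x^{g-2}P(y)=1+x+\dots+x^{d-4}.\]
Its roots are simple and lie in $(-2,2)$, and $P(2)=d-3$ is odd. Write $[\phi]$ for the coefficient of $y^{-1}$ in the expansion at infinity of $\phi\in\QQ(y)$. Every monic $R\in\ZZ[y]$ of degree $g$ defines an integer valued quadratic form
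\[q_R(z)=\left[Pz\bar z/R\right],\qquad z\in\ZZ[x,x^{-1}],\]
which is invariant under multiplication by $x$. Congruent polynomials $R$ give congruent forms. Comparing degrees, we see that the vectors $e_i=x^i$ satisfy
\begin{equation}\label{eq:chain}
q_R(e_i)=0,\qquad e_i.e_{i+1}=1\qquad(i\in\ZZ).
\end{equation}

Now let $R$ be the trace polynomial of a Salem number $\mu$. By the residue theorem, $q_R(z)$ is the sum of the values of $Pz\bar z/R'$ at the roots of $R$. So $q_R$ descends to a non-degenerate form on $\ZZ[\mu]$, and we call this lattice $L_R$. Over $\RR$ it is the sum of an indefinite plane and of $g-1$ definite planes, whose signs are those of $P(\theta_i)/R'(\theta_i)$. Suppose that $P$ \emph{interlaces} $R$, meaning that each interval $(\theta_{i+1},\theta_i)$ contains a root of $P$. Then $P(\theta_i)$ has sign $(-1)^{i-1}$ and $R'(\theta_i)$ has sign $(-1)^i$, so $L_R$ is hyperbolic.

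\subsection{Positivity}
Let $N$ be a hyperbolic lattice. Remove from $\{x\in N\otimes\RR\mid x^2>0\}$ the locally finite family of hyperplanes orthogonal to roots. The components of what remains are the \emph{chambers} of $N$. A chamber is determined by the half of the cone containing it and by the signs of the roots on it.

We say that $N$ \emph{admits} a Salem number $\lambda$ if some isometry of $N$ preserves a chamber and has spectral radius $\lambda^n$ with $n\geq1$. Two isotropic vectors $e,e'\in N\otimes\QQ$ with $e.e'>0$ are \emph{unseparated} if $(r.e)(r.e')>0$ for every root $r$ of $N$.

\begin{lemma}\label{lem:positive}
Let $N$ be a hyperbolic lattice of rank at least $3$. In (1) and (2), let $f\in O(N\otimes\QQ)$ have integral characteristic polynomial and spectral radius a positive power of $\lambda$.
\begin{enumerate}
\item If some $f$-orbit lies in a single chamber, then $N$ admits $\lambda$.
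\item If $f^i(e)$ and $f^{i+1}(e)$ are unseparated for all $i\in\ZZ$, then $N$ admits $\lambda$.
\item If an overlattice of $N$ admits $\lambda$, then so does $N$.
\item If $N$ has an unseparated pair, then it admits all Salem numbers of degree $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A power of $f$ preserves $N$ by \cite[Lem.~4.2]{Br}. It permutes the chambers, and (1) follows. For (2), use the orbit of $e+f(e)$. Statement (3) follows from (1), because a chamber of an overlattice lies in a chamber of $N$.

For (4), let $e,e'$ be unseparated. An isometry of $N$ fixing $e$ or $e'$ preserves the chamber of $e+e'$. Choose a subspace of $N\otimes\QQ$ of dimension three containing $e$ and $e'$. Its special orthogonal group is $\mathrm{PGL}_2(\QQ)$, with the upper and lower unitriangular matrices fixing $e$ and $e'$ respectively. Let this group act trivially on the orthogonal complement. There is an integer $c\geq1$ such that $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ preserve $N$ whenever $a,b\in c\ZZ$. Given $\lambda$ of degree $2$, choose $n\geq1$ with $\lambda^n\equiv1\bmod c^2$ and write $\lambda^n+\lambda^{-n}=2+ab$ with $a,b\in c\ZZ$. The product of the two matrices acts on $N$ with spectral radius $\lambda^{2n}$.
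\end{proof}

\section{Surfaces and their automorphisms}
Let $X$ be a K3 surface as in the introduction.

\begin{lemma}\label{lem:torelli}
A Salem number lies in $\Sigma(X)$ if and only if $\NS(X)$ admits it.
\end{lemma}
\begin{proof}
The ample cone is a chamber, and $O(\NS(X))$ acts transitively on the chambers. The image of $\Aut(X)$ has finite index in the stabilizer of the ample cone. This is due to Piatetski-Shapiro and Shafarevich \cite{PS} over $\CC$ and to Lieblich and Maulik \cite{LM} in odd characteristic; see also \cite{BLL}.
\end{proof}

We use the following facts, for which see \cite{Hu}. Over $\CC$, the lattices $\NS(X)$ are exactly the primitive hyperbolic sublattices of $L_{K3}=3U\oplus2E_8$. In odd characteristic $p$, either $\rho\leq20$, or $\rho=22$ and $X$ is supersingular. In the latter case $\NS(X)^\vee/\NS(X)\cong\FF_p^{2\sigma}$, and the Artin invariant $\sigma$ takes every value from $1$ to $10$.

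We also need Bayer-Fluckiger's criterion for rational isometries \cite[Cor.~9.2]{BF15}, in the following special case.

\begin{lemma}\label{lem:rational}
Let $s$ be a Salem polynomial of degree $d=2g$. A rational quadratic space $V$ of signature $(1,d-1)$ has an isometry with characteristic polynomial $s$ if and only if
\begin{enumerate}
\item $\det V=s(1)s(-1)$ in $\QQ^\times/\QQ^{\times2}$, and
\item $V\otimes\QQ_p$ is split whenever $s(x)=h(0)^{-1}x^gh(x)h(x^{-1})$ for a monic $h\in\QQ_p[x]$.
\end{enumerate}
\end{lemma}
\noindent At the primes occurring in (2), the number $(-1)^gs(1)s(-1)$ is a $p$-adic square.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item If $\lambda\in\Sigma(X)$ has degree $d$, then $d\leq\rho$. If $d=\rho$, then $s(1)s(-1)=\det\NS(X)$ modulo squares.
\item For $7\leq\rho\leq19$ there are complex projective K3 surfaces of Picard number $\rho$, with $|\det\NS(X)|$ arbitrarily large, such that $\Sigma(X)$ misses a Salem number of each even degree $d>\rho-3$. Every supersingular K3 surface misses one in each even degree $d\geq20$.
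\item For finitely many K3 surfaces $X_k$ over one field, $\bigcup_k\Sigma(X_k)$ misses a Salem number of degree $20$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $\lambda^n=\lambda(F)$. The minimal polynomial of $\lambda^n$, evaluated at $F^*$, has a kernel $V\subseteq\NS(X)\otimes\QQ$ of signature $(1,d-1)$. Since $\lambda\in\QQ[\lambda^n]$, the space $V$ has an isometry with characteristic polynomial $s$. This proves (1). It also shows that $\NS(X)\otimes\QQ_p$ has Witt index at least $d/2$ if $s$ has all its roots in $\QQ_p$.

Every congruence class of monic integral polynomials $R_0$ of degree $g$ contains the trace polynomial of a Salem number. Indeed, refine the class so that $R_0$ is irreducible modulo an auxiliary prime. Let $G\in\ZZ[y]$ have degree $g-1$, positive leading coefficient, and $g-1$ distinct roots in $(-2,2)$. Then take $R_0-tG$, with $t$ a large multiple of the modulus. Thus in each even degree we can require $s$ to have all its roots in $\QQ_p$. We can also require a given odd prime $\ell\neq p$ to divide $s(1)s(-1)$ exactly once.

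Let $\rho\leq19$ and let $p$ be a large prime. Choose a diagonal rational form of signature $(1,\rho-1)$ whose Witt index over $\QQ_p$ is at most $(\rho-3)/2$. It embeds into $L_{K3}\otimes\QQ$, since the codimension is at least three. Its intersection with $L_{K3}$ is a N\'eron--Severi lattice, with determinant divisible by $p$. This proves the first part of (2).

If $X$ is supersingular in characteristic $p$, then $\NS(X)\otimes\QQ_p$ has the determinant of a split space. It is not split, because there is no even unimodular lattice of signature $(1,21)$. So its Witt index is $9$, which completes (2). For (3), combine this with (1), taking $\ell$ prime to all $\det\NS(X_k)$.
\end{proof}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:main}}
For a lattice $N$ and an even number $d$, consider the condition
\begin{itemize}
\item[$(*_d)$] $\rk N\geq d+3$, and for every prime $p$ the lattice $N_p$ contains a maximal lattice of rank $d+2$.
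\end{itemize}
By (M) it implies $(*_{d'})$ for all even $d'\leq d$. The following proposition is the heart of the argument. It is proved in Section~\ref{ss:chain}.

\begin{proposition}\label{prop:chain}
Let $\lambda$ be a Salem number of degree $d\geq4$, and let $N=U\oplus E$ be a hyperbolic lattice satisfying $(*_d)$. Then there are $e,w\in N$ and $f\in O(N\otimes\QQ)$, with integral characteristic polynomial and spectral radius a positive power of $\lambda$, such that the vectors $e_i=f^i(e)$ have the following properties for all $i\in\ZZ$.
\begin{enumerate}
\item[(a)] We have $e_i\in N$, $q(e_i)=0$ and $e_i.e_{i+1}=1$. The orthogonal complement $E_i$ of $e_i,e_{i+1}$ in $N$ is isometric to $E$.
\item[(b)] We have $q(w)\equiv0$ and $w.e_i\equiv i$ modulo $2$, and $w-e_i\notin2N$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:admits}
Let $d\geq4$, and let $N=U\oplus E$ be a hyperbolic lattice satisfying $(*_d)$. Suppose that $x^2<-8$ for all nonzero $x\in E$. Then $N$ admits every Salem number of degree at most $d$.
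\end{proposition}
\begin{proof}
Let $\lambda$ have degree between $4$ and $d$, and take $f,e_i,w$ from Proposition~\ref{prop:chain}. Replacing $w$ by $w+2e_1$ if necessary, we may assume $4\mid q(w)$. Consider the neighbour
\[N'=N_w+\ZZ\tfrac w2,\qquad N_w=\{x\in N\mid x.w\text{ is even}\}=N\cap N'.\]
It agrees with $N$ at all odd primes. Over $\ZZ_2$ the isotropic vectors $e_1$ and $w'=w-\frac{q(w)}{w.e_1}e_1$ span a summand $U_2$ of $N_2$, and $N'_2$ is obtained by replacing them by $2e_1$ and $w'/2$. So $N'$ lies in the genus of $N$, and hence $N'\cong N$.

By Lemma~\ref{lem:positive} (2) and (4), it suffices to show that $e_i,e_{i+1}$ are unseparated for $N'$. Otherwise $N'$ has a root
\[r=\alpha e_i+\beta e_{i+1}+z,\qquad \alpha,\beta\in\tfrac12\ZZ,\quad z\in\tfrac12E_i,\quad\alpha\beta\leq0.\]
From $\alpha\beta+q(z)=-1$ we get $(2z)^2\geq-8$, so $z=0$ and $\alpha\beta=-1$. Up to sign, $r$ is one of
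\[e_i-e_{i+1},\qquad \tfrac12e_i-2e_{i+1},\qquad 2e_i-\tfrac12e_{i+1}.\]
The first vector lies in $N$ but not in $N_w$, so it is not in $N'$. In the other two cases $r\in N'\setminus N$, so $2r\equiv w\bmod2N$. Then $w$ is congruent to $e_i$ or $e_{i+1}$, contrary to (b).
\end{proof}

\begin{example}\label{ex:explicit}
Let $X$ be a complex K3 surface with $\rho=20$. The discriminant group of $\NS(X)$ is generated by two elements. So every $\NS(X)_p$ has a unimodular summand of rank $18$, and $(*_{16})$ holds. If $\NS(X)=U\oplus E$ with $E$ as in Proposition~\ref{prop:admits}, then $\Sigma(X)$ contains all Salem numbers of degree at most $16$. Geometrically, the hypothesis asks for a Jacobian elliptic fibration with irreducible fibres whose nonzero sections have height at least $10$. For instance, take
\[E=\Big\{x\in\ZZ^{19}\ \Big|\ \sum_{i=0}^{18}3^ix_i=0\Big\},\qquad x^2=-\sum x_i^2 .\]
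This lattice is even. The first nonzero coordinate of a vector $x\neq0$ is divisible by $3$, so $x^2\leq-10$. The discriminant group is cyclic, so $U\oplus E$ embeds primitively into $L_{K3}$ by \cite[Cor.~1.12.3]{Ni79}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct an overlattice $\tilde N$ of $N=\NS(X)$, one prime at a time. For $p\mid\det N$, write $N_p$ as an orthogonal sum of indecomposable lattices and pick a summand of largest scale. If it has rank one, keep it, and replace its orthogonal complement by a maximal overlattice.

Otherwise $p=2$, and the quadratic form on the summand is
\[2^kuv=2^{k-2}\big((u+v)^2-(u-v)^2\big)\quad\text{or}\quad 2^k(u^2+uv+v^2)=2^{k-2}\big((2u+v)^2+3v^2\big).\]
If $k\geq2$, these formulas exhibit a diagonal even overlattice of the summand. We pass to it, keep one of its two diagonal summands, and proceed as before. If $k\leq1$, the $2$-part of $\det N$ is bounded, and we replace $N_2$ by any maximal overlattice.

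In this way we get $|\det\tilde N|\geq c\,|\det N|^{1/22}$ with an absolute constant $c>0$. Moreover, every $\tilde N_p$ has a maximal orthogonal summand of rank at least $\rho-1\geq6$. So $\tilde N$ satisfies $(*_d)$ for all even $d\leq\rho-3$, and $\tilde N\cong U\oplus E$ by Section~\ref{ss:lattices}. If $|\det N|$ is large, Lemma~\ref{lem:siegel} (1) lets us choose $E$ as in Proposition~\ref{prop:admits}. We conclude by Lemma~\ref{lem:positive} (3) and Lemma~\ref{lem:torelli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (1)]
The conditions are necessary by Proposition~\ref{prop:sharp} (1). Assume that they hold. Let $D=-s(1)s(-1)>0$ for some member of $\mathcal S$ of degree $20$, or $D=1$ if there is none. Put
\[N=U\oplus2E_8\oplus\langle-2\rangle\oplus\langle-2D\rangle.\]
Note that $U\oplus2E_8$ is split over every $\QQ_p$.

If $\lambda\in\mathcal S$ has degree $20$, then $V=N\otimes\QQ$ satisfies the conditions of Lemma~\ref{lem:rational}, because $-D$ is a square at the primes occurring there. If $\lambda$ has degree $18$, put $D'=-s(1)s(-1)$. Let $V$ be the orthogonal complement of a copy of $\langle-2\rangle\oplus\langle-2DD'\rangle$ in $N\otimes\QQ$. Then $\det V=-D'$, and $V$ is split wherever $D'$ is a square, so Lemma~\ref{lem:rational} applies again. Extend the resulting isometries by the identity on $V^\perp$ and take powers. We obtain semisimple $f_1,\dots,f_k\in O(N)$ preserving the halves of the positive cone, whose spectral radii are powers of the members of $\mathcal S$ of degree greater than $16$.

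Fix a point $h$ in a chamber of $N$. Let $\Delta_j$ be the finite set of roots separating $h$ from $f_j(h)$, and put $C=1+\sum|\Delta_j|$. Let $p$ be a large prime which splits completely in the field generated by all $3C$-th roots of all eigenvalues of the $f_j$. Then $f_j^{(p-1)/3C}$ acts trivially on $N/pN$. So the roots in $\Delta=\bigcup_{i,j}f_j^i(\Delta_j)$ fall into fewer than $p/3$ classes modulo $p$, all of them nonzero. Less than a third of the vectors $v\in N/pN$ are orthogonal to one of these classes, whereas $-q(v)$ is a nonzero square for more than a third. Hence there is $v$ with $q(v)\equiv-1\bmod p$ such that
\[N'=\{x\in N\mid x.v\equiv0\bmod p\}\]
does not meet $\Delta$. For each $j$, the $f_j$-orbit of $h$ lies in a single chamber of $N'$. By Lemma~\ref{lem:positive} (1), $N'$ admits the members of $\mathcal S$ of degree greater than $16$.

Lifting $v$ to a root of $N_p$, we see that $N'$ lies in the genus of $U\oplus2E_8\oplus\langle-2p^2\rangle\oplus\langle-2D\rangle$. So it is isometric to this lattice, which is primitive in $L_{K3}$. Thus $N'\cong\NS(X)$ for a complex projective K3 surface $X$. Since $p$ is large, Theorem~\ref{thm:main} covers the remaining members of $\mathcal S$.
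\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (2)]
Let $p$ be the characteristic and put $N=\NS(X)^\vee(p)$. This is an even lattice of signature $(1,21)$ with discriminant group $\FF_p^2$. It has no even unimodular overlattice, so it is maximal at every prime. Hence $N=U\oplus E$, and $(*_{18})$ holds. The even lattice $E^\vee(p)$ has rank $20$ and determinant $p^{18}$. By Lemma~\ref{lem:siegel} (2) we may choose $E$ so that $E^\vee(p)$ has no roots.

Let $\lambda$ have degree between $4$ and $18$, and apply Proposition~\ref{prop:chain} to $N$. A root $r$ of $\NS(X)$, viewed in $N$, lies in $pN^\vee$ and has $q(r)=-p$. Thus
\[r=\alpha e_i+\beta e_{i+1}+z,\qquad\alpha,\beta\in p\ZZ,\quad z\in pE_i^\vee,\quad\alpha\beta+q(z)=-p.\]
If $\alpha\beta\leq0$, then $|\alpha\beta|\leq p$, and so $\alpha\beta=0$. But then $z/p$ is a root of $E_i^\vee(p)\cong E^\vee(p)$, which is impossible. So $e_i,e_{i+1}$ are unseparated for $\NS(X)$. Lemmas~\ref{lem:positive} and \ref{lem:torelli} finish the proof, including the case of degree $2$.
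\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}\label{ss:chain}
We use the notation of Section~\ref{ss:twists}, and embed $L_R$ into $N$ for the trace polynomial $R$ of a suitable power of $\lambda$. The first lemma treats the primes dividing $2\det N$.

\begin{lemma}\label{lem:local}
Let $N$ satisfy $(*_d)$. There is a positive multiple $Q$ of $2\det N$ with the following property. Let $R\equiv(y-2)^g\bmod Q$ be the trace polynomial of a Salem number of degree $d$. Then $(L_R)_p$ embeds into $N_p$ for each $p\mid2\det N$. For $p=2$, the embedding can be chosen so that some $w\in N_2$ satisfies condition (b) of Proposition~\ref{prop:chain} in $N_2$.
\end{lemma}
\begin{proof}
We first study the limiting form $q_{R_0}$, where $R_0=(y-2)^g$. Put $b_i=(x-1)^i$, and note that $y-2=(x-1)^2/x$. The polynomial $b_i\bar b_j+\bar b_ib_j\in\ZZ[y]$ is divisible by $(y-2)^g$ if $i+j\geq d-1$. If $i+j=d-2$, it is congruent to $\pm2(y-2)^{g-1}$ modulo $(y-2)^g$. Hence
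\[b_i.b_j=0\quad(i+j\geq d-1),\qquad b_i.b_j=\pm2P(2)\quad(i+j=d-2).\]
So $q_{R_0}$ makes $L^0=\ZZ[x]/(x-1)^{d-1}$ a lattice of rank $d-1$ and determinant $\pm(2P(2))^{d-1}$.

Fix $p\mid2\det N$. The vectors $b_0,\dots,b_{d-1}$ are a basis of $L_R$. If $R$ is $p$-adically close to $R_0$, the first $d-1$ of them span a $\ZZ_p$-lattice isometric to $L^0_p$, and all products involving $b_{d-1}$ are $p$-adically small. Projecting $b_{d-1}$ to the orthogonal complement of the others, we get
\[(L_R)_p\cong L^0_p\oplus\ZZ_p\delta,\]
where $q(\delta)\neq0$ tends to zero as $R$ tends to $R_0$. Let $B\subseteq N_p$ be maximal of rank $d+2$, and fix an embedding $L^0_p\to B$ using (M). The orthogonal complement of $L_p^0$ in $N_p$ has rank at least $4$. So it represents each of the finitely many square classes of $\QQ_p^\times$, and therefore every sufficiently small nonzero element of $\ZZ_p$. Thus for $R$ close enough to $R_0$ the embedding extends to $(L_R)_p$, and we can arrange that $\delta\in pN_p$.

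Now let $p=2$. Put $w_0=(y-2)^{g-2}$, and define $T_i\in\ZZ[y]$ by $T_i(y)=x^i+x^{-i}$. For the form $q_{R_0}$ we have
\begin{equation}\label{eq:parity}
w_0.e_i=\left[PT_i/(y-2)^2\right]=2P'(2)+i^2P(2)\equiv i\mod2 .
\end{equation}
The same congruence holds in $L_R$. The radical of the bilinear form on $L^0/2L^0=\FF_2[x]/(x-1)^{d-1}$ is an ideal. By \eqref{eq:parity} it does not contain $(x-1)w_0$, which is a unit times $(x-1)^{d-3}$. So it has dimension at most one, and exactly one since the form is alternating. Hence $L_2^0=M\oplus\ZZ_2u$ with $M$ unimodular of rank $d-2$. Comparing determinants, $q(u)$ is $2^{d-2}$ times a unit, so $M\oplus\ZZ_2\frac u2$ is still even. We choose the embedding $L_2^0\to B$ by embedding this larger lattice. Then
\[(L_R)_2+2N_2=M+2N_2.\]

The orthogonal complement of $M$ in $B$ is maximal of rank $4$. By (M) it contains a vector $z$ with $q(z)\in\{1,2\}$ and $q(z)\equiv q(w_0)\bmod2$. This vector has even products with $L_R$. It is not divisible by $2$ and is orthogonal to $M$, so it does not lie in $M+2N_2$. Therefore $w=w_0+z$ satisfies (b).
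\end{proof}

\begin{lemma}\label{lem:power}
Let $\lambda$ be a Salem number of degree $d=2g\geq4$, and let $Q\geq1$. There is a prime $\ell\nmid2Q$ such that, for every $a\geq1$, the trace polynomial $R$ of some positive power of $\lambda$ has the following properties:
\begin{enumerate}
\item $R\equiv(y-2)^g\bmod Q$;
\item $R\equiv(y^2-4)P\bmod\ell^{2a}$;
\item $P$ interlaces $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$ be the conjugates of $\lambda=\lambda_1$. As Salem observed, the $\lambda_i$ are multiplicatively independent: given a relation, apply an automorphism sending $\lambda_i$ to $\lambda$ and take absolute values. Put $m=2(d-3)$ and write
\[(y^2-4)P=\prod_{i=1}^g(y-\zeta_i-\zeta_i^{-1}),\qquad\zeta_i^m=1.\]
Choose $n_0\geq1$ with $\lambda^{n_0}\equiv1\bmod Q\ZZ[\lambda]$.

For $k\geq1$, let $\boldsymbol\mu_k$ be the group of $k$-th roots of unity and $K_k=\QQ(\lambda_1,\dots,\lambda_g,\boldsymbol\mu_k)$. The Galois group of $K_k(\lambda_1^{1/k},\dots,\lambda_g^{1/k})/K_k$ is a subgroup of $\boldsymbol\mu_k^g$. By Kummer theory, its index divides an integer $C$ independent of $k$; see \cite{PeS}. Take $k=Cmn_0$. Then the Galois group contains $\boldsymbol\mu_{mn_0}^g$, and hence an element $(\omega_i)$ with $\omega_i^{n_0}=\zeta_i$.

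By Chebotarev's theorem, this element is the Frobenius of an unramified prime $\mathfrak l$ of $K_k$ of degree one, lying over a prime $\ell\nmid2Q$. So $\ell\equiv1\bmod k$ and $\lambda_i^{(\ell-1)/k}\equiv\omega_i\bmod\mathfrak l$. Consider the exponents
\[n=n_0\,\frac{\ell-1}k\,\ell^{2a}\,t,\qquad t\geq1,\quad t\equiv1\bmod m.\]
They satisfy $\lambda_i^n\equiv1\bmod Q$ and $\lambda_i^n\equiv\zeta_i\bmod\mathfrak l^{2a}$, which gives (1) and (2). By Kronecker's theorem the points $(\lambda_2^n,\dots,\lambda_g^n)$ are dense in $(S^1)^{g-1}$ as $t$ varies. So (3) holds for some $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Choose, in this order, $Q$ by Lemma~\ref{lem:local}, $\ell$ by Lemma~\ref{lem:power}, $a$ by Lemma~\ref{lem:hkk} applied to $E$ and $\ell$, and $R$ by Lemma~\ref{lem:power}. The lattice $L_R$ is hyperbolic. By \eqref{eq:chain} we have $L_R=U\oplus E'$, where $U$ is spanned by $e_0,e_1$ and $E'$ is negative definite of rank $d-2$.

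Let $z=\sum z_ie_i$. Modulo $\ell^{2a}$ we have
\[q_R(z)\equiv\left[\frac{z\bar z}{y^2-4}\right]=\frac{z(1)^2-z(-1)^2}4=\Big(\sum_{i\text{ even}}z_i\Big)\Big(\sum_{i\text{ odd}}z_i\Big)\equiv(z.e_1)(z.e_0).\]
So $q$ is divisible by $\ell^{2a}$ on $E'$, and $M=\ell^{-a}E'$ is an even lattice of rank at most $\rk E-3$.

If $p\nmid2\det N$, then $E_p$ is unimodular and $M_p$ embeds into it by (M). This includes $p=\ell$. If $p\mid2\det N$, then $M_p=E'_p$. Here we take the embedding $(L_R)_p\to N_p$ of Lemma~\ref{lem:local} and cancel $U_p$ to get an embedding $M_p\to E_p$.

Lemma~\ref{lem:hkk} now embeds $E'=\ell^aM$ into $E$, and hence $L_R$ into $N$. At the prime $2$ this is the embedding of Lemma~\ref{lem:local}, up to an isometry of $N_2$. Since condition (b) depends only on $w$ modulo $2$, it holds for some $w\in N$.

Let $f$ act as multiplication by $x$ on $L_R$ and trivially on $L_R^\perp$, and put $e=e_0$. By construction $E_0=E$. Finally, both $E_{i-1}$ and $E_i$ are isometric to $e_i^\perp/\ZZ e_i$, so $E_i\cong E$ for all $i$.
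\end{proof}

\end{document}
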